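\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\load}{load}

\begin{document}

\title[Cover times of graphs excluding a minor]
{Effective resistance and the cover time of graphs excluding a minor or a fat minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

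\begin{abstract}
Jonasson and Schramm proved that random walk needs expected time at least of
order $n(\log n)^2$ to cover a planar graph with $n$ vertices and bounded degree.
We prove this for bounded-degree graphs excluding any fixed minor, and even for
those excluding only a fat minor. For ordinary minors, the bound has optimal
dependence on $n$, on the maximum degree, and on the number of edges of the
excluded graph. It follows from a logarithmic lower bound for the average
effective resistance of every set of vertices. The same inequality shows that
local limits of bounded-degree graphs excluding a fat minor are recurrent.
\end{abstract}

\maketitle

\section{Introduction}\label{sec intro}

This paper concerns the effect of an excluded minor on the effective resistances
of a finite graph. We show that in a bounded-degree graph with an excluded minor,
every set of $N$ vertices has average resistance at least a constant times
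$\log N$, as in the square grid. It is enough to exclude the minor in the
large-scale sense, as a fat minor. The inequality has two applications to random
walks.

$(i)$ The lower bound $n(\log n)^2$ of Jonasson and Schramm \cite{JS} for the
cover time extends from bounded-degree planar graphs to bounded-degree graphs
excluding a minor, an induced minor or a fat minor. For ordinary minors we find
the best possible dependence on the degree and on the number of edges of the
excluded graph.

$(ii)$ The recurrence theorem of Benjamini and Schramm \cite{BS} for local limits
of planar graphs extends to bounded-degree graphs excluding a fat minor. The
resistance to distance $k$ grows at least like $\log k$.

The planar theorems were proved with circle packings. Our argument uses neither
an embedding nor a structure theorem, and it does not need the padded
decompositions on which earlier spectral bounds for minor-free graphs rest.
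Starting from a set whose resistances are too small, we find a subset on which
all functions of bounded energy are concentrated. We then join the points of this
subset by random paths that rarely come close to one another, and assemble the
paths into the forbidden minor. For the standard facts about electrical networks
and random walks used below, see \cite{LP}.

\section{The cover time problem, excluded minors and main results}\label{sec main}

Except for local limits, graphs are finite and simple. Throughout, $G=(V,E)$ is a
connected graph with $n\geq 2$ vertices and maximum degree at most $\Delta$.
Its edges are unit resistors, and $R(x,y)$ is the effective resistance between
$x$ and $y$. We write $\cov_v(G)$ for the expected number of steps that simple
random walk started at $v$ takes to visit all vertices. Logarithms are natural.

Feige \cite{Fe} showed that $\cov_v(G)\geq (1-o(1))\,n\log n$ for every $G$, and
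cubic expanders have cover time of order $n\log n$. Planarity forces a second
logarithm.

\begin{theorem}\cite{JS}\label{thm JS}
If $G$ is planar, then $\cov_v(G)\geq c(\Delta)\,n(\log n)^2$ for every $v\in V$,
where $c(\Delta)>0$.
\end{theorem}

A related theorem concerns \emph{local limits}. These are the limits in
distribution of finite connected graphs rooted at a uniform vertex, where
convergence means that the law of the ball of each fixed radius converges.

\begin{theorem}\cite{BS}\label{thm BS}
A local limit of planar graphs of uniformly bounded degree is almost surely
recurrent.
\end{theorem}

Planar graphs are characterized by two excluded minors. The large-scale version
of a minor is the following; see Georgakopoulos and Papasoglu \cite{GP}.

\begin{definition}
Let $K\geq1$ be an integer. A graph $H$ is a \emph{$K$-fat minor} of $G$ if $G$
contains connected subgraphs $U_x$, for $x\in V(H)$, and paths $P_e$, for
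$e\in E(H)$, with two properties. The path $P_{xy}$ has one end in $U_x$ and the
other in $U_y$. Any two members of the family $(U_x),(P_e)$ are at distance at
least $K$ in $G$, except for the pairs $U_x,P_e$ in which $x$ is an end of $e$.
\end{definition}

A $1$-fat minor is an ordinary minor. As $K$ grows, excluding a $K$-fat minor
becomes a weaker hypothesis. Already for $K=2$, bounded-degree graphs satisfying
it can have arbitrarily large clique minors.

\begin{problem}\label{prob}
Does Theorem~\ref{thm JS} hold for graphs excluding an arbitrary fixed minor?
Do Theorems~\ref{thm JS} and~\ref{thm BS} hold for graphs excluding a fixed
$K$-fat minor?
\end{problem}

The closest earlier results known to us are the following. Matsumoto and Takai
\cite{MT} obtained the cover time bound $c\,n(\log n)^2/(\Delta(g+1))$ for graphs
of genus $g$, under additional hypotheses on an associated circle packing.
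Gurel-Gurevich and Nachmias \cite{GN} proved a quantitative form of
Theorem~\ref{thm BS}, with logarithmic resistance growth. Lee \cite{Le} extended
Theorem~\ref{thm BS} to minor-free graphs and string graphs. Biswal, Lee and Rao
\cite{BLR} bounded the spectral gap of minor-free graphs by means of
multicommodity flows. Kelner, Lee, Price and Teng \cite{KLPT} extended this to
the bound $O(k/n)$ for the $k$-th Laplacian eigenvalue, when the degree and the
excluded minor are fixed. Their result implies that the resistance averaged over
\emph{all} pairs of vertices is at least of order $\log n$. These spectral bounds
use the decomposition theorem of Klein, Plotkin and Rao \cite{KPR} for minor-free
graphs.

We answer both questions in Problem~\ref{prob} affirmatively. For the statements,
let $H$ be a graph with $m$ edges and minimum degree at least $2$. The degree
condition is harmless: it can be arranged by adding a spanning cycle, and a graph
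that excludes $H$ excludes every supergraph of $H$. Let $\beta$ be a number with
\[
\#\{y\in V:\dist_G(x,y)<K\}\leq\beta\qquad\text{for all }x\in V.
\]
We can take $\beta=1$ for ordinary minors, and $\beta=\Delta^K$ whenever
$\Delta\geq2$.

\begin{theorem}\label{thm resistance}
If $H$ is not a $K$-fat minor of $G$, then every nonempty $A\subseteq V$ satisfies
\[
\frac{1}{|A|^2}\sum_{x,y\in A}R(x,y)\geq\frac{\log|A|}{164000\,m\beta\Delta}.
\]
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm variance}, Proposition~\ref{prop fat} and
\eqref{eqn var}.
\end{proof}

\begin{theorem}\label{thm cover}
There is an absolute constant $c>0$ such that, if $H$ is not a $K$-fat minor of
$G$, then
\[
\cov_v(G)\geq \frac{c\,n(\log n)^2}{m\beta\Delta}\qquad\text{for every }v\in V.
\]
\end{theorem}
\begin{proof}
Combine Theorem~\ref{thm cover kappa} and Proposition~\ref{prop fat}.
\end{proof}

For $K=1$, the factor $1/(m\Delta)$ in these two theorems is best possible up to
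an absolute constant. This is shown in Corollary~\ref{cor sharp}.

Let $R_k(o)$ be the effective resistance between a vertex $o$ and the set of
vertices at distance at least $k$ from it. We put $R_k(o)=\infty$ if this set is
empty.

\begin{theorem}\label{thm limit}
Fix $H$, $K$, $\beta$ and $\Delta$. Let $(G_\infty,o)$ be a local limit of graphs
that obey the bounds $\beta$ and $\Delta$ and do not have $H$ as a $K$-fat minor.
Then almost surely
\[
\liminf_{k\to\infty}\frac{R_k(o)}{\log k}\geq\frac{1}{6\cdot10^6\,m\beta\Delta}.
\]
In particular, $G_\infty$ is almost surely recurrent.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor limit kappa} with $\kappa_0=1/(82m\beta)$, as
Proposition~\ref{prop fat} allows.
\end{proof}

We record some special cases of Theorem~\ref{thm cover}. Part $(ii)$ removes the
additional hypotheses of \cite{MT}.

\begin{corollary}\label{cor classes}
There is an absolute constant $c>0$ for which the following hold for all $v\in V$.

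$(i)$ If $G$ has no $K_t$ minor, where $t\geq3$, then
$\cov_v(G)\geq c\,n(\log n)^2/(t^2\Delta)$.

$(ii)$ If $G$ has genus $g$, then $\cov_v(G)\geq c\,n(\log n)^2/((g+1)\Delta)$.

$(iii)$ If $H$ is not an induced minor of $G$, then
$\cov_v(G)\geq c\,n(\log n)^2/(m\Delta^2)$.
\end{corollary}
\begin{proof}
Part $(i)$ is the case $K=1$, $H=K_t$. By Euler's formula, a graph of genus $g$
has no $K_t$ minor when $t\geq5$ and $(t-3)(t-4)>12g$. This gives $(ii)$.

For $(iii)$, suppose that $H$ is a $2$-fat minor. Shorten each $P_{xy}$ until only
its ends lie in $U_x\cup U_y$, and add its interior to one of $U_x,U_y$. The
enlarged sets are disjoint and connected, and two of them are adjacent exactly
when the corresponding vertices of $H$ are. So $H$ is an induced minor. Hence
Theorem~\ref{thm cover} applies with $K=2$ and $\beta=\Delta+1$.
\end{proof}

\section{Electrical networks and concentrated sets}\label{sec networks}

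In this section and the next, no minor is excluded. The \emph{energy} of a
function $f:V\to\RR$ is
\[
\cE(f)=\sum_{uv\in E}(f(u)-f(v))^2.
\]
For a signed measure $\nu$ on $V$, write $\nu(f)=\sum_v\nu(v)f(v)$. Let $\cH$ be
the space of signed measures of total mass zero. We give it the inner product
$\langle\nu,\nu'\rangle=\nu^{T}L^{+}\nu'$, where $L^+$ is the pseudoinverse of
the Laplacian matrix. Then
\begin{equation}\label{eqn dual}
\|\nu\|^2=\sup_{f\text{ nonconstant}}\frac{\nu(f)^2}{\cE(f)}
\qquad\text{and}\qquad\|\delta_x-\delta_y\|^2=R(x,y).
\end{equation}
For nonempty $S\subseteq V$, let $\mu_S$ be the uniform probability measure on
$S$, and put
\begin{equation}\label{eqn var}
\Var(S)=\frac1{|S|}\sum_{x\in S}\|\delta_x-\mu_S\|^2
=\frac1{2|S|^2}\sum_{x,y\in S}R(x,y).
\end{equation}
This is the variance of a random point in a Euclidean space. So if $S$ is the
disjoint union of nonempty sets $T$ and $T'$, and $\alpha=|T|/|S|$, then
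\begin{equation}\label{eqn total variance}
\begin{split}
\Var(S)&=\alpha\Var(T)+(1-\alpha)\Var(T')\\
&\qquad+\alpha\|\mu_T-\mu_S\|^2+(1-\alpha)\|\mu_{T'}-\mu_S\|^2.
\end{split}
\end{equation}

\begin{definition}
Let $\eps>0$. A set $S\subseteq V$ with $|S|\geq2$ is \emph{$\eps$-concentrated}
if, for all nonempty $T\subseteq S$ and all $f:V\to\RR$,
\begin{equation}\label{eqn conc}
\big(\mu_T(f)-\mu_S(f)\big)^2\leq\eps\,\cE(f)\log\frac{\ee}{\mu_S(T)}.
\end{equation}
\end{definition}

We find such sets by an extremal choice, in the spirit of the extraction of
expanding subgraphs by Koml\'os and Szemer\'edi \cite{KS}.

\begin{lemma}\label{lem extract}
If $\Var(A)<\eps\log|A|$, then $A$ has an $\eps$-concentrated subset.
\end{lemma}
\begin{proof}
Choose a nonempty $S\subseteq A$ that minimizes $\Var(S)-\eps\log|S|$. The
minimum is negative, so $|S|\geq2$. Inequality \eqref{eqn conc} is trivial for
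$T=S$. Let $T$ be a proper nonempty subset of $S$, and put $T'=S\setminus T$ and
$\alpha=\mu_S(T)$. By minimality,
\[
\Var(T)\geq\Var(S)+\eps\log\alpha,\qquad\Var(T')\geq\Var(S)+\eps\log(1-\alpha).
\]
Substituting into \eqref{eqn total variance} gives
\[
\alpha\|\mu_T-\mu_S\|^2\leq\eps\big(-\alpha\log\alpha-(1-\alpha)\log(1-\alpha)\big)
\leq\eps\,\alpha\log\frac{\ee}{\alpha},
\]
because $-(1-\alpha)\log(1-\alpha)\leq\alpha$. Divide by $\alpha$ and use
\eqref{eqn dual}.
\end{proof}

The next proposition is the main step of the paper. In a general metric space,
concentration of Lipschitz functions does not bound the average distance. Here it
does, because the squares of the edge lengths have a bounded sum.

\begin{proposition}\label{prop metric}
Let $S$ be $\eps$-concentrated. Let $\ell:E\to[0,\infty)$ satisfy
$\sum_e\ell_e^2\leq1$, and let $d$ be the shortest path pseudometric with edge
lengths $\ell$. Then
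\[
\frac1{|S|^2}\sum_{x,y\in S}d(x,y)\leq84\sqrt\eps.
\]
\end{proposition}
\begin{proof}
Write $\mu=\mu_S$ and $B(x,r)=\{v\in V:d(x,v)\leq r\}$. For $k\geq0$ and $x\in S$,
put
\[
r_k=40\sqrt\eps\cdot4^{-k},\qquad a_k(x)=\mu(B(x,r_k)),\qquad
b_k(x)=\log\frac{\ee}{a_k(x)}.
\]
Note that $1\leq b_k(x)\leq\log(\ee|S|)$.

We claim that $a_0(x)>1/2$ for some $x\in S$. Suppose not. Define a measure on $V$
by $\lambda(v)=\sum_{e\ni v}\ell_e^2$. Its total mass is at most $2$. Fix $k\geq1$
and $x\in S$, and let
\[
f(v)=\min\big\{1,\ \max\{0,\ 2-d(x,v)/r_k\}\big\}.
\]
This function equals $1$ on $B(x,r_k)$ and vanishes outside
$B(x,2r_k)\subseteq B(x,r_0)$. Hence $\mu(f)\leq1/2$. It changes by at most
$\ell_e/r_k$ along an edge $e$, and it does not change unless $e$ has an end in
$B(x,2r_k)$. Hence $\cE(f)\leq\lambda(B(x,2r_k))/r_k^2$. Applying
\eqref{eqn conc} with $T=S\cap B(x,r_k)$, we get
\begin{equation}\label{eqn capacity}
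\frac1{b_k(x)}\leq\frac{4\eps}{r_k^2}\,\lambda(B(x,2r_k)).
\end{equation}
If $d(x,v)\leq2r_k$, then $B(v,2r_k)\subseteq B(x,r_{k-1})$, and so
$a_{k-1}(x)\geq\mu(B(v,2r_k))$. Changing the order of summation therefore gives
\begin{equation}\label{eqn fubini}
\sum_{x\in S}\mu(x)\frac{\lambda(B(x,2r_k))}{a_{k-1}(x)}
=\sum_{v\in V}\lambda(v)\sum_{x\in S\cap B(v,2r_k)}\frac{\mu(x)}{a_{k-1}(x)}
\leq\sum_{v\in V}\lambda(v)\leq2.
\end{equation}
By \eqref{eqn capacity} and \eqref{eqn fubini}, the $\mu$-average of
$1/(a_{k-1}b_k)$ is at most $8\eps/r_k^2=16^k/200$. Consequently,
\begin{equation}\label{eqn scales}
\sum_{x\in S}\mu(x)\sum_{k\geq1}\frac{32^{-k}}{a_{k-1}(x)\,b_k(x)}\leq\frac1{200}.
\end{equation}

On the other hand, fix $x\in S$ and drop it from the notation. The sequence
$(b_j)$ is bounded, so some $j\geq0$ maximizes $b_j-5j$. For this $j$,
\[
b_j\geq b_0+5j\geq1+5j\qquad\text{and}\qquad b_{j+1}\leq b_j+5.
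\]
We have $1/a_j=\ee^{b_j-1}$, and $t\mapsto\ee^{t-1}/(t+5)$ is increasing for
$t\geq1$. Thus the term $k=j+1$ of the inner sum in \eqref{eqn scales} is at least
\[
32^{-j-1}\frac{\ee^{b_j-1}}{b_j+5}\geq\frac1{32}\cdot\frac{(\ee^5/32)^j}{6+5j}
\geq\frac1{32}\cdot\frac{2^j}{6(1+j)}\geq\frac1{192}.
\]
This holds for every $x\in S$ and contradicts \eqref{eqn scales}. The claim is
proved.

Choose $x_0\in S$ with $a_0(x_0)>1/2$. The function $f=d(x_0,\cdot)$ has energy at
most $1$, and it is at most $r_0$ on $T=S\cap B(x_0,r_0)$. By \eqref{eqn conc},
\[
\mu(f)\leq r_0+\sqrt{\eps\log(2\ee)}\leq42\sqrt\eps.
\]
The triangle inequality $d(x,y)\leq f(x)+f(y)$ completes the proof.
\end{proof}

\section{Routings and their loads}\label{sec routings}

A \emph{routing} of a nonempty set $S\subseteq V$ is a random simple path $\gamma$
in $G$ whose ordered pair of ends $(X,X')$ is uniform on $S\times S$. When $X=X'$,
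the path is a single vertex. Put
\[
\load(\gamma)=\sum_{v\in V}\PP(v\in\gamma)^2,
\]
and let $\kappa(G)$ be the minimum load over all sets $S$ and all their routings.
Taking $|S|=1$ shows that $\kappa(G)\leq1$, and clearly $\kappa(G)>0$. A routing
in a connected subgraph $G'$ is also a routing in $G$, so
$\kappa(G')\geq\kappa(G)$.

If $v$ lies on $\gamma$, then the number of edges of $\gamma$ at $v$, plus
$\mathbf 1_{\{X=v\}}+\mathbf 1_{\{X'=v\}}$, equals $2$. Taking expectations,
\begin{equation}\label{eqn vertex edge}
\PP(v\in\gamma)=\frac12\sum_{e\ni v}\PP(e\in\gamma)+\mu_S(v).
\end{equation}
The load is a normalized form of the quadratic congestion of Biswal, Lee and Rao
\cite{BLR}. The first half of the next proof is their duality between flows and
metrics.

\begin{lemma}\label{lem routing}
An $\eps$-concentrated set $S$ has a routing of load at most $3844\,\eps\Delta$.
\end{lemma}
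\begin{proof}
As $\gamma$ ranges over the routings of $S$, the vectors
$(\PP(e\in\gamma))_{e\in E}$ form a compact convex subset of $\RR^E$. Let $\eta$
be its point of least Euclidean norm $|\eta|$, and let $\gamma$ be a routing that
gives $\eta$. Let $d_\eta$ be the pseudometric with edge lengths $\eta_e$, and let
$\eta'$ be the vector of a routing along $d_\eta$-shortest paths. Minimality gives
$\eta\cdot(\eta'-\eta)\geq0$. By Proposition~\ref{prop metric} and scaling,
\[
|\eta|^2\leq\eta\cdot\eta'=\frac1{|S|^2}\sum_{x,y\in S}d_\eta(x,y)
\leq84\sqrt\eps\,|\eta|.
\]
Thus $|\eta|\leq84\sqrt\eps$, and the Cauchy--Schwarz inequality yields
\[
\sum_{v\in V}\Big(\frac12\sum_{e\ni v}\eta_e\Big)^2\leq\frac\Delta2|\eta|^2
\leq60^2\eps\Delta.
\]
Next apply \eqref{eqn conc} with $T=\{x\}$ for some $x\in S$, and with $f$ the
indicator of $x$. This gives
\[
\frac14\leq\Big(1-\frac1{|S|}\Big)^2\leq\eps\Delta\log(\ee|S|)\leq\eps\Delta|S|.
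\]
Hence $\sum_v\mu_S(v)^2=1/|S|\leq4\eps\Delta$. By \eqref{eqn vertex edge} and the
triangle inequality, $\load(\gamma)\leq(60+2)^2\eps\Delta$.
\end{proof}

\begin{theorem}\label{thm variance}
Every nonempty $A\subseteq V$ satisfies
\[
\Var(A)\geq\frac{\kappa(G)}{4000\,\Delta}\log|A|.
\]
\end{theorem}
\begin{proof}
Put $\eps=\kappa(G)/(4000\Delta)$. If the inequality failed, then
Lemmas~\ref{lem extract} and~\ref{lem routing} would give a routing of load at
most $3844\,\eps\Delta<\kappa(G)$. This contradicts the definition of $\kappa(G)$.
\end{proof}

\section{Graphs without a fat minor}\label{sec fat}

We now bound $\kappa(G)$ from below. The method of sampling a minor from a flow of
small congestion is not new. It is used in \cite{BLR} for minors, and by Korhonen
and Lokshtanov \cite{KL} for induced minors. We combine it with the Lov\'asz local
lemma in the following form \cite[Chapter 5]{AS}. Suppose that each event in a
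finite family has probability at most $p$ and is mutually independent of all but
at most $D$ events of the family, itself included. If $\ee pD\leq1$, then with
positive probability none of the events occurs.

\begin{proposition}\label{prop fat}
If $H$ is not a $K$-fat minor of $G$, then $\kappa(G)\geq1/(82\,m\beta)$.
\end{proposition}
\begin{proof}
Suppose that a routing $\gamma$ of a set $S$ has load less than $1/(82m\beta)$.
Write $p_v=\PP(v\in\gamma)$. If $\gamma'$ is an independent copy of $\gamma$, then
\begin{equation}\label{eqn close}
\PP\big(\dist_G(\gamma,\gamma')<K\big)\leq\sum_{\dist_G(u,v)<K}p_up_v
\leq\sum_{\dist_G(u,v)<K}\frac{p_u^2+p_v^2}2\leq\beta\load(\gamma)<\frac1{82m},
\end{equation}
where the sums are over ordered pairs.

Define a graph $Y$ whose vertices are the pairs $(x,e)$ with $e\in E(H)$ and $x$
an end of $e$. For each $x\in V(H)$, join the vertices $(x,e)$ by a path $Y_x$, in
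any order. This path has at least one edge, since $x$ has degree at least $2$.
For each edge $e=xy$ of $H$, add an edge $\bar e$ from $(x,e)$ to $(y,e)$. Then
$Y$ has maximum degree at most $3$ and fewer than $3m$ edges. Orient its edges
arbitrarily.

Give each vertex $w$ of $Y$ an independent uniform point $Z_w\in S$. For each edge
$a$ of $Y$, directed from $w$ to $w'$, sample a path $\gamma_a$ from the law of
$\gamma$ conditioned on having ends $(Z_w,Z_{w'})$. Use independent auxiliary
randomness for different edges. If $a$ and $a'$ have no common vertex, then
$\gamma_a$ and $\gamma_{a'}$ are independent copies of $\gamma$. Call such a pair
\emph{bad} if $\dist_G(\gamma_a,\gamma_{a'})<K$.

The event that a given pair is bad is determined by the variables attached to its
four vertices and two edges. At most $10$ edges of $Y$ meet these four vertices,
so at most $30m$ pairs meet them. The event is mutually independent of the events
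for all other pairs. Since $30\ee<82$, inequality \eqref{eqn close} and the local
lemma give an outcome with no bad pair.

In this outcome, let $U_x$ be the union of the paths $\gamma_a$ over the edges $a$
of $Y_x$, and let $P_e=\gamma_{\bar e}$. Each $U_x$ is connected, and $P_{xy}$
joins $U_x$ to $U_y$. In $Y$, the paths $Y_x$ are pairwise disjoint, the edges
$\bar e$ are pairwise disjoint, and $\bar e$ is disjoint from $Y_x$ unless $x$ is
an end of $e$. Hence all the required distances in $G$ are at least $K$, and $H$
is a $K$-fat minor of $G$. This is a contradiction.
\end{proof}

\section{Lower bounds for the cover time}\label{sec cover}

Let $h(x,y)$ be the expected hitting time of $y$ from $x$, and let
$\pi(x)=\deg(x)/(2|E|)$. We use four standard facts; see
\cite[Chapters 10 and 11]{LP}.

\begin{itemize}
\item[(a)] $h(x,y)+h(y,x)=2|E|\,R(x,y)$.
\item[(b)] The sum $\sum_y\pi(y)h(x,y)$ does not depend on $x$.
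\item[(c)] $h(z,x)+h(x,y)+h(y,z)=h(z,y)+h(y,x)+h(x,z)$.
\item[(d)] (Matthews \cite{Ma}) If $A\subseteq V$ and $|A|\geq2$, then for every
$v\in V$,
\[
\log|A|\cdot\min_{x,y\in A,\ x\neq y}h(x,y)\leq\cov_v(G)
\leq(1+\log n)\max_{x,y\in V}h(x,y).
\]
\end{itemize}
For $v\notin A$, the lower bound in (d) follows from the case $v\in A$ by waiting
for the first visit to $A$.

Put $u(y)=\sum_z\pi(z)h(z,y)\geq0$. Averaging (c) over $z$ and using (b) gives
$h(x,y)-h(y,x)=u(y)-u(x)$. Together with (a), this yields
\begin{equation}\label{eqn hitting}
h(x,y)=|E|\,R(x,y)+\tfrac12\big(u(y)-u(x)\big).
\end{equation}
As in \cite{JS}, we apply (d) to a large set of vertices that are far apart in
resistance. We choose it so that $u$ is nearly constant on it.

\begin{theorem}\label{thm cover kappa}
There is an absolute constant $c>0$ such that
$\cov_v(G)\geq c\,\kappa(G)\,n(\log n)^2/\Delta$ for every $v\in V$.
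\end{theorem}
\begin{proof}
Write $C=\cov_v(G)$ and $\eps=\kappa(G)/(4000\Delta)$. Since $C\geq n-1$ and
$\kappa(G)\leq1$, we may assume that $\Delta\leq(\log n)^2$ and that $n$ exceeds a
large absolute constant. Since $|E|\geq n/2$, it suffices to prove that
$C\geq\eps|E|(\log n)^2/16$. So we may also assume that $C\leq\eps|E|(\log n)^2$.

By (b), we have $\sum_y\pi(y)u(y)=\sum_y\pi(y)h(v,y)\leq C$. Hence the set
$\{u\leq2C\}$ has $\pi$-measure at least $1/2$, and so it contains at least
$(n-1)/\Delta$ vertices. Put $r=\frac\eps2\log n$. The interval $[0,2C]$ is covered
by at most $4\log n+1$ intervals of length $|E|r$. Therefore there is a set $A_0$
on which $u$ varies by at most $|E|r$, with
\[
|A_0|\geq\frac{n-1}{(\log n)^2(4\log n+1)}\geq n^{3/4}.
\]

For any $x\in V$, the set $N_x=\{y:R(x,y)\leq r\}$ has $\Var(N_x)\leq r$, because
the variance is at most the mean squared distance to $\delta_x$. By
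Theorem~\ref{thm variance}, $|N_x|\leq\ee^{r/\eps}=\sqrt n$. Let $A$ be a maximal
subset of $A_0$ whose pairwise resistances exceed $r$. The sets $N_x$ with
$x\in A$ cover $A_0$, so $|A|\geq n^{1/4}$. By \eqref{eqn hitting}, distinct
$x,y\in A$ satisfy $h(x,y)\geq|E|r/2$. Now (d) gives
\[
C\geq\frac{|E|r}2\cdot\frac{\log n}4=\frac{\eps|E|(\log n)^2}{16}.\qedhere
\]
\end{proof}

\section{Resistance growth in local limits}\label{sec limits}

In this section we fix $\Delta$ and $\kappa_0>0$, assume that
$\kappa(G)\geq\kappa_0$, and put $\eps=\kappa_0/(4000\Delta)$. The constants
$C_1,C_2,C_3$ depend only on $\Delta$ and $\kappa_0$.

We need the following theorem of Leighton and Rao \cite{LR}. Suppose that a graph
has $N\geq2$ vertices, and that every set $U$ of at most $N/2$ vertices has at
least $\phi|U|$ edges leaving it, where $\phi>0$. Then one unit of flow can be sent
simultaneously between all ordered pairs of vertices so that each edge carries
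$O(N\log N/\phi)$ units. The implied constant is absolute.

\begin{lemma}\label{lem cut}
For every $k\geq1$, there is a set $W\subseteq V$ with $|W|\leq C_1k^{-1/3}n$ such
that each component of $G-W$ has at most $k$ vertices.
\end{lemma}
\begin{proof}
Let $G'$ be a connected subgraph with $N\geq2$ vertices, and let $\phi\leq\Delta$
be the largest number for which $G'$ satisfies the hypothesis above. By the
theorem of Leighton and Rao and \eqref{eqn vertex edge}, the set $V(G')$ has a
routing in $G'$ that visits each vertex with probability
$O(\Delta\log N/(\phi N))$. Its load is at least $\kappa_0$. Hence
\[
\phi=O\Big(\frac{\Delta\log N}{\sqrt{\kappa_0N}}\Big),\qquad\text{and so}\qquad
\phi\leq C_2N^{-1/3}.
\]

Start from $G$ and repeat the following step while some component has $N>k$
vertices. Choose in that component a nonempty set $U$ with $|U|\leq N/2$ and at
most $C_2N^{-1/3}|U|$ outgoing edges. Delete these edges, and charge $C_2N^{-1/3}$
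to each vertex of $U$. Whenever a vertex is charged, the size of its component is
at least halved. Its total charge is therefore at most
$C_2k^{-1/3}\sum_{i\geq0}2^{-i/3}\leq5C_2k^{-1/3}$. Take $W$ to be the set of ends
of the deleted edges.
\end{proof}

\begin{proposition}\label{prop most}
For every $k\geq1$, at most $C_3k^{-1/18}n$ vertices $x$ satisfy
$R_k(x)\leq\frac\eps{18}\log k-1$.
\end{proposition}
\begin{proof}
If $n\leq k$, then $R_k\equiv\infty$. Assume that $n>k$, and take $W$ from
Lemma~\ref{lem cut}; it is nonempty. Let $R(x,W)$ be the resistance between $x$ and
the set $W$, which is $0$ for $x\in W$. Every path from $x$ to a vertex at distance
at least $k$ meets $W$. Hence $R_k(x)\geq R(x,W)$.

Fix $w_0\in W$ and put $\Phi(x)=\delta_x-\delta_{w_0}\in\cH$. Let $\Psi(x)$ be the
orthogonal projection of $\Phi(x)$ onto the subspace $\cH_W$ of measures supported
on $W$. The functions that annihilate $\cH_W$ are those that are constant on $W$.
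So \eqref{eqn dual} and the Dirichlet principle give
\begin{equation}\label{eqn projection}
\|\Phi(x)-\Psi(x)\|^2=R(x,W).
\end{equation}
For $\nu\in\cH$, we have
$\sum_{xy\in E}\langle\nu,\delta_x-\delta_y\rangle^2=\cE(L^+\nu)=\|\nu\|^2$.
Summing over an orthonormal basis of $\cH_W$ gives
\begin{equation}\label{eqn foster}
\sum_{xy\in E}\|\Psi(x)-\Psi(y)\|^2=|W|-1.
\end{equation}
(For $W=V$, this is Foster's identity \cite{Fo}.)

Put $s=\lceil k^{1/9}\rceil\leq n$. We partition $V$ into connected sets with
sizes between $s$ and $(\Delta+1)s$. To do so, root a spanning tree and repeatedly
remove a minimal descendant subtree with at least $s$ vertices. Such a subtree has
at most $\Delta s$ vertices. When fewer than $s$ vertices remain, add them to the
last subtree removed.

For a part $Q$, let $D(Q)$ be the contribution to \eqref{eqn foster} of the edges
inside $Q$. Call $Q$ \emph{good} if $|Q|D(Q)\leq1$. The number of vertices in the
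parts that are not good is at most
\begin{equation}\label{eqn bad parts}
\sum_Q|Q|^2D(Q)\leq(\Delta+1)^2s^2|W|\leq4(\Delta+1)^2C_1k^{-1/9}n.
\end{equation}

Let $Q$ be good. The Cauchy--Schwarz inequality along a path in $Q$ shows that
$\|\Psi(x)-\Psi(y)\|\leq1$ for all $x,y\in Q$. Put $M=\frac\eps2\log s-1$ and
$A=\{x\in Q:R(x,W)\leq M\}$. If $A$ is nonempty, then by orthogonality $\Var(A)$ is
the sum of the variances of $\Psi$ and of $\Phi-\Psi$ on $A$. By
\eqref{eqn projection}, it is at most $1+M=\frac\eps2\log s$. So
Theorem~\ref{thm variance} gives $|A|\leq\sqrt s\leq|Q|/\sqrt s$.

The good parts thus contain at most $n/\sqrt s\leq k^{-1/18}n$ vertices with
$R(x,W)\leq M$. Since $M\geq\frac\eps{18}\log k-1$, this bound and
\eqref{eqn bad parts} prove the proposition.
\end{proof}

\begin{corollary}\label{cor limit kappa}
Let $(G_\infty,o)$ be a local limit of graphs with maximum degree at most $\Delta$
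and with $\kappa\geq\kappa_0$. Then almost surely
\[
\liminf_{k\to\infty}\frac{R_k(o)}{\log k}\geq\frac{\kappa_0}{72000\,\Delta}.
\]
\end{corollary}
\begin{proof}
The number $R_k(o)$ is determined by the ball of radius $k$ about $o$. So
Proposition~\ref{prop most} passes to the limit and gives
$\PP\big(R_k(o)\leq\frac\eps{18}\log k-1\big)\leq C_3k^{-1/18}$. Apply the
Borel--Cantelli lemma along $k=2^j$, and use that $R_k(o)$ is nondecreasing in $k$.
\end{proof}

\section{Explicit graphs with small cover time}\label{sec examples}

Fix integers $k,q\geq1$. Let $F_t$ be the Cartesian product of the complete binary
tree of depth $t\geq1$ and the path on $k$ vertices. Let $G_t$ be obtained from
$F_t$ by replacing each edge with $q$ internally disjoint paths of length two.

\begin{proposition}\label{prop example}
The graph $G_t$ has maximum degree at most $5q$ and treewidth at most $2k$. If $t$
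is large in terms of $k$ and $q$, and $n=|V(G_t)|$, then
\[
\max_{x,y}R(x,y)\leq\frac{7\log n}{kq}\qquad\text{and}\qquad
\max_v\cov_v(G_t)\leq\frac{30\,n(\log n)^2}{kq}.
\]
\end{proposition}
\begin{proof}
The graph $F_t$ has maximum degree at most $5$. It has a tree decomposition whose
bags consist of the copies of the path over one tree vertex or over two adjacent
tree vertices. Each new vertex of $G_t$ needs one more bag, of size $3$. This
proves the first assertion.

To send a unit flow between vertices of $F_t$ in different copies of the path,
first spread it evenly over the initial copy. Then send $1/k$ along each of the $k$
copies of the tree geodesic, and collect the flow in the final copy. The energy is
at most $2k+2t/k$. Two vertices in the same copy have resistance at most $k$.
Passing to $G_t$ multiplies these resistances by $2/q$, and each new vertex is
adjacent to an old one. Since $t\leq\log_2n$, all resistances in $G_t$ are at most
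\[
2+\frac{4k}q+\frac{4\log_2n}{kq},
\]
which is at most $7\log n/(kq)$ for large $t$. Finally, $G_t$ has at most $2n$
edges. The cover time bound now follows from facts (a) and (d) of
\S\ref{sec cover}.
\end{proof}

\begin{corollary}\label{cor sharp}
There is an absolute constant $C$ with the following property. For arbitrarily
large $m$, there is a cubic graph $H$ with $m$ edges such that, for every
$\Delta\geq5$, there are arbitrarily large connected $H$-minor-free graphs $G$ of
maximum degree at most $\Delta$ with
\[
\max_{x,y}R(x,y)\leq\frac{C\log n}{m\Delta}\qquad\text{and}\qquad
\max_v\cov_v(G)\leq\frac{C\,n(\log n)^2}{m\Delta}.
\]
\end{corollary}
\begin{proof}
Take $H$ from a family of cubic expanders. Its treewidth $w$ is at least a constant
times $m$. Put $k=\lfloor(w-1)/2\rfloor$ and $q=\lfloor\Delta/5\rfloor$. Then $G_t$
has treewidth less than $w$, so it has no $H$ minor. Apply
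Proposition~\ref{prop example}.
\end{proof}

\begin{remark}
Let $\Delta\geq3$, and consider a proper minor-closed class that contains all
forests. Among its connected members with $n$ vertices and maximum degree at most
$\Delta$, the least cover time has order exactly $n(\log n)^2$. The lower bound is
Theorem~\ref{thm cover}. The upper bound is attained by balanced binary trees, by
facts (a) and (d).
\end{remark}

\begin{remark}
Corollary~\ref{cor sharp} shows that our bounds are optimal as functions of the
number of edges of $H$. It does not determine the best constant for each
individual $H$. For an excluded clique on $h$ vertices, Corollary~\ref{cor classes}
and Proposition~\ref{prop example} place this constant between the orders
$1/(h^2\Delta)$ and $1/(h\Delta)$. We also make no claim that the dependence on
$\beta$ is optimal when $K\geq2$.
\end{remark}

\end{document}
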